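\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ein}{E_{\mathrm{in}}}
\newcommand{\Eout}{E_{\mathrm{out}}}
\newcommand{\dle}{\mathrel{\dot{\le}}}
\newcommand{\dge}{\mathrel{\dot{\ge}}}
\DeclareMathOperator*{\argmax}{arg\,max}

\begin{document}

\title{A Short Proof of the Exact Random Coding Exponents\\
of the Asymmetric Broadcast Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
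\maketitle

\begin{abstract}
Averbuch and Merhav found the exact random coding error exponents of both users
of the asymmetric broadcast channel, together with universal decoders that
attain them. We give a short proof of these results. For the converse, we split
the code into two halves, observe that any decoder must give up one of them, and
apply the Cauchy--Schwarz inequality. The three terms in the exponent of the
weak user are then the three terms of a second moment. For the direct part, one
application of Markov's inequality bounds the probability of choosing a wrong
cloud for all three universal decoders. Only the basic estimates of the method
of types are taken from the literature.
\end{abstract}

\section{Introduction}

In the broadcast channel of Cover \cite{Cover}, one transmitter addresses two
receivers. The asymmetric broadcast channel (ABC) is the case in which a
\emph{weak user} wants only a common message, while a \emph{strong user} wants
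a private message as well. K\"orner and Marton \cite{KM77} found its capacity
region using the hierarchical codes of Bergmans \cite{Bergmans}, in which the
common message selects a cloud and the private message selects a codeword in
that cloud.

Achievable error exponents for such codes were given by Gallager \cite{Gal74}
and by K\"orner and Sgarro \cite{KS80} for suboptimal decoders, and by Kaspi
and Merhav \cite{KM11} for optimal ones. Merhav \cite{Mer14} expressed the exact
exponent of the weak user, for the fixed composition ensemble, through several
nested optimizations. Averbuch and Merhav \cite{AM} then obtained simple
formulas for both users and showed that three variants of the maximum mutual
information (MMI) decoder attain them. Later work treats expurgated exponents
\cite{AWM} and erasure decoding \cite{CT}.

The difficult case is that of the weak user. Ensemble tightness goes back to
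Gallager \cite{Gal73}, and when a decoder ranks individual codewords it comes
down to estimating the probability of a union; see \cite{SMG} and the recent
\cite{EF} for multi-user versions. The optimal weak decoder instead compares
\emph{sums} of exponentially many likelihoods, and the sum over the correct
cloud is itself random. The proofs in \cite{Mer14,AM} find the large deviations
behavior of these sums by type class enumeration. They estimate binomial tails,
locate the threshold below which the score of the correct cloud almost never
falls, and average over quantized values of that score. In \cite{AM} this is
done for two families of decoding metrics, and the resulting optimization
problems are then compared. The monograph \cite{MW} likewise presents this
exponent as an advanced application of the enumeration method.

The proof given here never determines the distribution of a score. Fix the
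channel output and a joint type, and count the codewords that have this joint
type with their cloud center and the output. Let $A$ and $B$ be the counts in
two halves of the set of clouds. These codewords are all equally likely, and any
decision is wrong for at least $\min\{A,B\}$ of them. Since $A$ and $B$ are
i.i.d., the expectation of this minimum is bounded below in terms of two moments
of $A$. This gives the converse for every decoder. The direct part rests on a
deterministic inequality between the universal metrics of \cite{AM}, which
reduces their analysis to a first moment.

The theorems and the decoders below are those of \cite{AM}; only the proof is
claimed as new. Its ingredients have classical sources. Reducing a decision
problem to a test between two mixtures is Le Cam's method, and the
Cauchy--Schwarz step in Lemma~\ref{lem:min} is modeled on the proof of Le Cam's
inequality \cite[Chapter~2]{Tsy}. Second moments are a familiar way to bound
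the probability of a union from below \cite{deCaen}. The type counting in the
direct part is that of the usual MMI argument \cite{CK,KS80}.

Section~2 fixes the notation and the model, and Section~3 states the theorems.
Section~4 collects what applies to a general decoder. Sections~5 and~6 treat the
weak user and the strong user, in that order.

\section{Notation Conventions and Problem Formulation}

\subsection{Notation Conventions}

All alphabets are finite, logarithms are natural, and $[t]_+=\max\{t,0\}$. Bold
letters denote vectors of length $n$. We write $\hat P_{\bu\bx\by}$ for the
joint type (empirical distribution) of $(\bu,\bx,\by)$, and $\calT(Q)$ for the
type class of $Q$. Conditional type classes are written as
$\calT(Q_{X|U}|\bu)$. Information measures under $Q$ carry the subscript $Q$,
and
\[
D(Q_{Y|UX}\|W|Q_{UX})=\sum_{u,x,y}Q(u,x,y)\log\frac{Q(y|u,x)}{W(y|x)} .
\]
The relation $a_n\dle b_n$ means that $a_n\le (n+1)^c\,b_n$, where $c$ depends
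only on the alphabet sizes. In particular, it is uniform over types. We write
$a_n\doteq b_n$ when both $a_n\dle b_n$ and $b_n\dle a_n$ hold.

We use three standard facts \cite[Chapter~2]{CK}. The number of joint types is
$\dle 1$. A type class has size $\doteq e^{nH}$, where $H$ is the entropy of the
type, and the same holds for a conditional type class and its conditional
entropy. Finally, if $Q$ is a joint type and $(\bu,\bx)\in\calT(Q_{UX})$, then a
memoryless channel $W$ with input $\bx$ produces an output in
$\calT(Q_{Y|UX}|\bu,\bx)$ with probability
$\doteq\exp\{-nD(Q_{Y|UX}\|W|Q_{UX})\}$.

\subsection{Problem Formulation}

The strong user observes the output $\by$ of a memoryless channel $W_1$ from
$\calX$ to $\calY$. The weak user observes the output $\bz$ of a memoryless
channel $W_2$ from $\calX$ to $\calZ$. Fix a distribution $P_{UX}$ on
$\calU\times\calX$ and joint types $P_n\to P_{UX}$; one may take $P_n=P_{UX}$
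whenever the latter is a type. Fix rates $R_y,R_z\ge0$ and integers
$M_y,M_z\ge2$ with
\[
e^{nR_y}\le M_y\le 2e^{nR_y},\qquad e^{nR_z}\le M_z\le 2e^{nR_z}.
\]
The code consists of $M_z$ independent clouds, indexed by $0\le i<M_z$. The
center $\bu_i$ of cloud $i$ is uniform over the type class of the $U$-marginal
of $P_n$. Given $\bu_i$, the codewords $\bx_{ij}$, $0\le j<M_y$, are independent
and uniform over $\{\bx:(\bu_i,\bx)\in\calT(P_n)\}$. Both users know the
codewords and the centers.

A pair $(i,j)$ is chosen uniformly, independently of the code, and $\bx_{ij}$ is
sent. The strong user has to find $(i,j)$, and the weak user has to find $i$.
For each code, their error probabilities are minimized by the decoders
\[
\argmax_{i,j}\,W_1(\by|\bx_{ij})
\qquad\text{and}\qquad
\argmax_{i}\,\sum_j W_2(\bz|\bx_{ij}),
\]
respectively. The \emph{exponent} of a decoder is
$\lim_{n\to\infty}-\frac1n\log\Pr\{\text{error}\}$, where the probability is
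over the code, the message and the channel. We denote the exponents of the two
optimal decoders by $E_{\rm s}(R_y,R_z)$ and $E_{\rm w}(R_y,R_z)$. Ties may be
broken arbitrarily in all decoders.

\section{Main Results}

\subsection{Exact Random Coding Error Exponents}

For a distribution $Q$ of $(U,X,Y)$, let
\begin{align*}
\Ein(Q)&=[I_Q(X;Y|U)-R_y]_+,\\
g(Q)&=I_Q(U;Y)+\Ein(Q),\\
\Eout(Q)&=[g(Q)-R_z]_+ .
\end{align*}
The same definitions apply with $Z$ in place of $Y$.

\begin{theorem}[\cite{AM}]\label{thm:main}
Both limits $E_{\rm s}$ and $E_{\rm w}$ exist, and
\begin{align}
E_{\rm s}(R_y,R_z)&=\min_{Q_{Y|UX}}\Big\{D(Q_{Y|UX}\|W_1|P_{UX})
 +\min\{\Eout(Q),\Ein(Q)\}\Big\},\label{eq:Es}\\
E_{\rm w}(R_y,R_z)&=\min_{Q_{Z|UX}}\Big\{D(Q_{Z|UX}\|W_2|P_{UX})
 +\Eout(Q)\Big\},\label{eq:Ew}
\end{align}
where $Q$ stands for $P_{UX}\times Q_{Y|UX}$ and $P_{UX}\times Q_{Z|UX}$,
respectively.
\end{theorem}

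We make two comments on the statement.

\smallskip\noindent$\bullet$
The term $\Ein$ accounts for errors inside the correct cloud, and $\Eout$ for
the choice of a wrong cloud. By the chain rule,
\begin{equation}\label{eq:three}
\Eout(Q)=\max\big\{0,\ I_Q(U;Y)-R_z,\ I_Q(UX;Y)-R_y-R_z\big\}.
\end{equation}
This is the form in which $\Eout$ will arise in the converse.

\smallskip\noindent$\bullet$
The assumption $M_y,M_z\ge2$ matters only at zero rates; a similar convention is
made in \cite{Mer14}. The proof of \eqref{eq:Ew} also covers $M_y=1$. The proof
of \eqref{eq:Es} also covers $M_z=1$, since then $R_z=0$ and $\Eout\ge\Ein$, so
that Lemma~\ref{lem:wc} is not needed. The other two cases must be excluded. If
$M_z=1$, the weak user never errs. If $M_y=1$, $U=X$ and $W_1$ is noiseless,
then \eqref{eq:Es} gives zero, whereas the true exponent is $[H(X)-R_z]_+$.

\subsection{Universal Decoders}

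The following decoders do not depend on the channels.

\begin{theorem}[\cite{AM}]\label{thm:max}
The weak user's decoder $\argmax_i\max_j g(\hat P_{\bu_i\bx_{ij}\bz})$ has
exponent $E_{\rm w}(R_y,R_z)$.
\end{theorem}

\begin{theorem}[\cite{AM}]\label{thm:sum}
The weak user's decoder $\argmax_i\sum_j e^{n\hat I_{ij}}$, where $\hat I_{ij}$
is the value of $I_Q(UX;Z)$ at $Q=\hat P_{\bu_i\bx_{ij}\bz}$, has exponent
$E_{\rm w}(R_y,R_z)$.
\end{theorem}

\begin{theorem}[\cite{AM}]\label{thm:strong}
The strong user's decoder $\argmax_{i,j} g(\hat P_{\bu_i\bx_{ij}\by})$ has
exponent $E_{\rm s}(R_y,R_z)$.
\end{theorem}

The four theorems are proved together. The Gallager-style bounds of \cite{AM}
are derived there from Theorem~\ref{thm:main} by a separate calculation, which
we do not repeat.

\section{Analysis of a General Decoder}

From here on, $W$ denotes the channel of the user under discussion, and its
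output is called $\by$ for either user.

\subsection{Conditioning on the Joint Type}

Let $\hat Q$ be the joint type of the transmitted center, the transmitted
codeword and the channel output. Let $\calK$ be the compact set of distributions
$Q$ with $Q(u,x,y)=0$ whenever $W(y|x)=0$. The possible values of $\hat Q$ form
the set $\calQ_n$ of joint types $Q\in\calK$ with $Q_{UX}=P_n$. We write
$\Pr_Q$ for probability conditioned on $\hat Q=Q$.

\begin{lemma}\label{lem:types}
Fix one of the users and a continuous function $E(Q)$. Suppose that for all $n$
and all $Q\in\calQ_n$, every decoder satisfies
$\Pr_Q\{\mathrm{error}\}\dge e^{-nE(Q)}$, and a certain decoder $\phi$ satisfies
$\Pr_Q\{\mathrm{error}\}\dle e^{-nE(Q)}$. Then both $\phi$ and the optimal
decoder have exponent
\[
\min_{Q_{Y|UX}}\big\{D(Q_{Y|UX}\|W|P_{UX})+E(P_{UX}\times Q_{Y|UX})\big\}.
\]
\end{lemma}

\begin{proof}
Put $\Phi(Q)=D(Q_{Y|UX}\|W|Q_{UX})+E(Q)$. The optimal decoder is at least as
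good as $\phi$, so summing over types gives, for both decoders,
\[
\Pr\{\text{error}\}\doteq\exp\Big\{-n\min_{Q\in\calQ_n}\Phi(Q)\Big\}.
\]
The function $\Phi$ is continuous on $\calK$ and infinite elsewhere. Every limit
point of a sequence $Q_n\in\calQ_n$ lies in $\calK$ and has marginal $P_{UX}$.
Conversely, every such $Q$ is a limit of types in $\calQ_n$: set
$Q(\cdot|u,x)=W(\cdot|x)$ where $P_{UX}(u,x)=0$, and round the numbers
$nP_n(u,x)Q(y|u,x)$ up or down, preserving their sums over $y$. Hence
$\min_{\calQ_n}\Phi$ converges to the stated minimum.
\end{proof}

Next, let $Q$ be any joint type with $Q_{UX}=P_n$, and fix a vector
$\by\in\calT(Q_Y)$. A random center $\bu_i$ satisfies
$(\bu_i,\by)\in\calT(Q_{UY})$ with probability
\begin{equation}\label{eq:alpha}
\alpha_Q=\frac{|\calT(Q_{U|Y}|\by)|}{|\calT(Q_U)|}\doteq e^{-nI_Q(U;Y)}.
\end{equation}
Given any such center, the codewords of its cloud satisfy
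$(\bu_i,\bx_{ij},\by)\in\calT(Q)$ independently, each with probability
\begin{equation}\label{eq:beta}
\beta_Q=\frac{|\calT(Q_{X|UY}|\bu_i,\by)|}{|\calT(Q_{X|U}|\bu_i)|}
\doteq e^{-nI_Q(X;Y|U)}.
\end{equation}
These two numbers depend only on $Q$. We drop the subscript when $Q$ is fixed.

\subsection{Counting Errors}

Fix $Q\in\calQ_n$ and an arbitrary, possibly randomized, decoder. For
$\by\in\calT(Q_Y)$, call $(i,j)$ a \emph{candidate} if
$(\bu_i,\bx_{ij},\by)\in\calT(Q)$. The expected number of candidates is
$M_yM_z\alpha\beta$. Let $L(\by)$ be the number of candidates for which the
decision made at $\by$ is wrong. The likelihood $W(\by|\bx_{ij})$ of a candidate
is a number $w>0$ that depends only on $Q$. Therefore
\[
\Pr\{\text{error},\,\hat Q=Q\}=\frac{w}{M_yM_z}\sum_{\by\in\calT(Q_Y)}\E L(\by),
\qquad
\Pr\{\hat Q=Q\}=w\,|\calT(Q_Y)|\,\alpha\beta,
\]
where the expectation is over the code and the decoder's randomness, with $\by$
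held fixed. Dividing, we obtain
\begin{equation}\label{eq:count}
\Pr\nolimits_Q\{\text{error}\}\ \ge\
\min_{\by\in\calT(Q_Y)}\frac{\E L(\by)}{M_yM_z\alpha\beta}.
\end{equation}
For both users, the numerator will be bounded by the following inequality.

\begin{lemma}\label{lem:min}
If $A$ and $B$ are i.i.d., bounded and nonnegative, with mean $m>0$, then
\[
\E\min\{A,B\}\ \ge\ \frac{m^3}{2\,\E A^2}.
\]
\end{lemma}

\begin{proof}
Since $AB=\min\{A,B\}\max\{A,B\}$, we have $(AB)^2\le\min\{A,B\}\cdot AB(A+B)$.
By the Cauchy--Schwarz inequality,
\[
m^4=(\E[AB])^2\le\E\min\{A,B\}\cdot\E[AB(A+B)]
=\E\min\{A,B\}\cdot 2m\,\E A^2. \qedhere
\]
\end{proof}

\section{Bin Index Decoding for the Weak User}

\subsection{A Converse for Every Decoder}

\begin{lemma}\label{lem:wc}
For every decoder and every $Q\in\calQ_n$,
\[
\Pr\nolimits_Q\{\text{wrong cloud}\}\ \ge\
\frac1{18}\left(1+\frac1{M_z\alpha}+\frac1{M_yM_z\alpha\beta}\right)^{-1}
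\doteq\ e^{-n\Eout(Q)}.
\]
\end{lemma}

\begin{proof}
Fix $\by\in\calT(Q_Y)$ and two disjoint sets of
$k=\lfloor M_z/2\rfloor\ge M_z/3$ cloud indices. Let $A$ and $B$ be the numbers
of candidates in these two sets. They are i.i.d., with mean $m=kM_y\alpha\beta$.
The decoded index lies outside at least one of the sets, so
\[
L(\by)\ge\min\{A,B\}.
\]
Now $A^2$ counts ordered pairs of candidates. The two members of a pair lie in
different clouds, or are distinct members of one cloud, or coincide.
Accordingly,
\[
\E A^2\ \le\ m^2+kM_y^2\alpha\beta^2+m
\ =\ m^2\left(1+\frac1{k\alpha}+\frac1{kM_y\alpha\beta}\right).
\]
Lemma~\ref{lem:min} gives
\[
\frac{\E L(\by)}{M_yM_z\alpha\beta}\ \ge\
\frac{k}{2M_z}\left(1+\frac1{k\alpha}+\frac1{kM_y\alpha\beta}\right)^{-1}.
\]
The inequality of the lemma follows from \eqref{eq:count} and $k\ge M_z/3$. By
\eqref{eq:alpha} and \eqref{eq:beta}, the three terms in its parentheses grow
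with the three exponents listed in \eqref{eq:three}.
\end{proof}

\subsection{The Direct Part}

\begin{lemma}\label{lem:wd}
For every $Q\in\calQ_n$, each of the decoders of
Theorems~\ref{thm:max}--\ref{thm:strong} satisfies
\[
\Pr\nolimits_Q\{\text{wrong cloud}\}\dle e^{-n\Eout(Q)}.
\]
\end{lemma}

\begin{proof}
The argument is the same for every message, so suppose that $(0,0)$ is sent, and
condition on $(\bu_0,\bx_{00},\by)\in\calT(Q)$. Write
$Q_{ij}=\hat P_{\bu_i\bx_{ij}\by}$, so that $Q_{00}=Q$, and let
\[
T_i=e^{-nR_y}\sum_j\exp\{nI_{Q_{ij}}(UX;Y)\}.
\]
Up to a constant factor, this is the metric of Theorem~\ref{thm:sum}. Keeping
one term gives $T_i\ge\exp\{n[I_{Q_{ij}}(UX;Y)-R_y]\}$. Also, there are at least
$e^{nR_y}$ terms, each at least $\exp\{nI_{Q_{ij}}(U;Y)\}$, and this last
quantity does not depend on $j$. Hence $T_i\ge\exp\{nI_{Q_{ij}}(U;Y)\}$. Taking
the larger of the two bounds,
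\begin{equation}\label{eq:dom}
T_i\ \ge\ e^{ng(Q_{ij})}\qquad\text{for all $i$ and $j$.}
\end{equation}

Suppose that cloud $i\ne0$ is chosen. For the decoder of Theorem~\ref{thm:sum},
this implies $T_i\ge T_0$. For the other two, it implies
$g(Q_{ij})\ge g(Q_{00})$ for some $j$. In all three cases, \eqref{eq:dom} gives
$T_i\ge e^{ng(Q)}$.

The clouds $i\ne0$ are independent of the conditioning. Thus, summing over the
joint types $Q'$ with $Q'_{UX}=P_n$ and $Q'_Y=Q_Y$,
\[
\E T_i=M_ye^{-nR_y}\sum_{Q'}\alpha_{Q'}\beta_{Q'}\,e^{nI_{Q'}(UX;Y)}\dle1,
\]
by \eqref{eq:alpha} and \eqref{eq:beta}. Markov's inequality, applied to
$\sum_{i\ne0}T_i$, shows that a wrong cloud is chosen with probability
$\dle\min\{1,M_ze^{-ng(Q)}\}\doteq e^{-n\Eout(Q)}$.
\end{proof}

Lemmas~\ref{lem:wc} and~\ref{lem:wd} are the hypotheses of Lemma~\ref{lem:types}
with $W=W_2$ and $E=\Eout$. This proves \eqref{eq:Ew}, including the existence
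of the limit, and Theorems~\ref{thm:max} and~\ref{thm:sum}.

\section{Decoding for the Strong User}

\subsection{A Converse for Every Decoder}

\begin{lemma}\label{lem:sc}
For every decoder and every $Q\in\calQ_n$,
\[
\Pr\nolimits_Q\{\text{wrong pair}\}\ \ge\
\frac1{18}\left(1+\frac1{M_y\beta}\right)^{-1}\doteq\ e^{-n\Ein(Q)}.
\]
\end{lemma}

\begin{proof}
This time we split each cloud. Fix $\by\in\calT(Q_Y)$ and two disjoint sets of
$k=\lfloor M_y/2\rfloor\ge M_y/3$ values of $j$. Let $A_i$ and $B_i$ count the
candidates of cloud $i$ in these two sets. The decoder outputs a single pair, so
\[
L(\by)\ge\sum_i\min\{A_i,B_i\}.
\]
With probability $\alpha$, we have $(\bu_i,\by)\in\calT(Q_{UY})$. Given any such
center, $A_i$ and $B_i$ are i.i.d.\ binomial variables, with mean $m=k\beta$ and
second moment at most $m^2+m$. Lemma~\ref{lem:min} gives
\[
\frac{\E L(\by)}{M_yM_z\alpha\beta}\ \ge\
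\frac{k}{2M_y}\left(1+\frac1{k\beta}\right)^{-1}.
\]
The claim follows from \eqref{eq:count}, $k\ge M_y/3$ and \eqref{eq:beta}.
\end{proof}

\subsection{The Direct Part}

\begin{lemma}\label{lem:sd}
For every $Q\in\calQ_n$, the decoder of Theorem~\ref{thm:strong} satisfies
\[
\Pr\nolimits_Q\{\text{correct cloud, wrong pair}\}\dle e^{-n\Ein(Q)}.
\]
\end{lemma}

\begin{proof}
There is nothing to prove if $\Ein(Q)=0$, so let $I_Q(X;Y|U)>R_y$. Condition as
in the proof of Lemma~\ref{lem:wd}. If $(0,j)$ is chosen, with $j\ne0$, then
$g(Q_{0j})\ge g(Q)$. The types $Q_{0j}$ and $Q$ have the same $UY$-marginal, so
this forces $I_{Q_{0j}}(X;Y|U)\ge I_Q(X;Y|U)$. Given $\bu_0$, the codeword
$\bx_{0j}$ is independent of $(\bx_{00},\by)$. By \eqref{eq:beta} and a sum over
types, the last inequality therefore has probability $\dle e^{-nI_Q(X;Y|U)}$. A
union bound over $j$ finishes the proof.
\end{proof}

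Now take $W=W_1$ and $E=\min\{\Eout,\Ein\}$. A wrong cloud is also a wrong pair,
so Lemmas~\ref{lem:wc} and~\ref{lem:sc} give
$\Pr_Q\{\text{error}\}\dge e^{-nE(Q)}$ for every decoder of the strong user.
Adding the bounds of Lemmas~\ref{lem:wd} and~\ref{lem:sd} gives the reverse
inequality for the decoder of Theorem~\ref{thm:strong}. Lemma~\ref{lem:types}
then yields \eqref{eq:Es}, including the existence of the limit, and
Theorem~\ref{thm:strong}. This completes the proof of
Theorems~\ref{thm:main}--\ref{thm:strong}.

\end{document}
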